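\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\problem}{\mathcal{P}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\tto}[1]{\tilde{\tilde{o}}(#1)}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of the Bounded Delay Lower Bound\\ for Locally Reducible Dynamic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic algorithm with \emph{bounded delay predictions} learns all future requests in advance, but each request may arrive some steps before or after its announced time. Henzinger, Saha, Seybold and Ye (ITCS 2024) showed that lower bounds from the Online Matrix Vector conjecture survive such predictions for all \emph{locally reducible} fully dynamic problems. If a round of the reduction draws on $u$ updates and $q$ queries, and the updates have cyclic order at most $C$, their theorem applies to predictions with delay $(1+C)(u+q)$.

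We give a short proof of this theorem. Every round is simulated as the first round of a fresh instance, after which the unused requests and one fixed sequence cancel its effect. All rounds are then reorderings of the same block, and nothing has to be tracked from one round to the next. The proof also lowers the delay to $u+q$, the value known for partially dynamic problems.
\end{abstract}

\section{Introduction}

Many dynamic problems are easier when the whole request sequence is known beforehand. Algorithms with predictions try to keep this advantage when the sequence is known only approximately. In the \emph{bounded delay} model, the algorithm preprocesses a predicted sequence, and the true sequence is a reordering of it in which no request moves by more than $d$ positions. For small $d$, several graph problems can be solved faster than the Online Matrix Vector (OMv) conjecture~\cite{HKNS15} allows without predictions~\cite{BFNP24,HSSY24}.

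Henzinger, Saha, Seybold and Ye~\cite{HSSY24} determined a delay at which this advantage is lost. They consider reductions from OuMv, the vector-matrix-vector form of OMv, in which each round picks its requests from a fixed block $B$ of $u$ updates and $q$ queries. The updates must be \emph{cyclic}: performing an update $x$ a constant number $\ord(x)\le C$ of times has no effect. Edge flips, for instance, have order two. Problems with such a reduction are called \emph{locally reducible}, and they include reachability, shortest paths and triangle counting. The main lower bound of~\cite{HSSY24} says that these problems remain hard given predictions with delay $(1+C)(u+q)$.

For the partially dynamic version of this result the proof takes a few lines, because each round uses its entire block. In the fully dynamic version a round uses only part of $B$. The proof in~\cite{HSSY24} lets the unused updates accumulate and releases them $\ord(x)$ at a time. It must then control how many copies of each request have been issued, which round each copy lands in, and how far the boundaries between rounds drift. This takes five lemmas (Lemmas~6.3--6.7).\footnote{Numbered references to~\cite{HSSY24} are to the arXiv version.} We ask:
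\begin{center}
\emph{Is the fully dynamic lower bound as easy as the partially dynamic one?}
\end{center}

\subsection{Contribution and Paper Outline}

\paragraph*{Every Round Is a First Round}
We show that it is. OuMv rounds are independent of each other, so there is no reason to carry the instance from one round into the next. We answer each vector pair with the requests that the given reduction would use if that pair came \emph{first}. We then issue the rest of $B$, followed by a fixed sequence $R$ that brings the count of every update $x$ to a multiple of $\ord(x)$. This cancels the round. The only thing the prediction fails to reveal is the order within each copy of $B$.

\begin{theorem}[Informal, cf.\ Theorem~\ref{thm:main}]
For a fully dynamic problem that is $(u,q)$-locally reducible, the OuMv lower bound also holds against algorithms with $(u+q)$-delayed predictions.
\end{theorem}

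A smaller delay makes the lower bound stronger, so this implies the theorem of~\cite{HSSY24}. Our reduction issues up to $C$ times as many updates as theirs, which is a constant factor. Section~\ref{sec:prelims} gives the definitions. Section~\ref{sec:main} contains the proof, which uses none of the lemmas of~\cite{HSSY24}, and an example.

\paragraph*{Related Work}
The model, the theorem, and the idea of padding with cyclic updates to fit a periodic prediction come from~\cite{HSSY24}. We know of no other proof of the fully dynamic theorem. Our two other ingredients are also familiar. Undoing each round is standard in lower bounds for fully dynamic problems~\cite{AV14,HKNS15}. Performing the unused updates after the queries is standard for partially dynamic problems~\cite{HKNS15,Dah16}, and it underlies the partially dynamic theorem of~\cite{HSSY24}. Van den Brand, Forster, Nazari and Polak independently proved a lower bound with predictions for partially dynamic transitive closure~\cite[Theorem~1.3]{BFNP24}. Our contribution is the observation that these ingredients together make the analysis across rounds unnecessary. For dynamic algorithms under other prediction models, see~\cite{LS24,KVL26}.

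\section{Preliminaries}\label{sec:prelims}

A dynamic algorithm preprocesses an instance $D_0$ of size $n$ in polynomial time and then serves a sequence of \emph{requests} online. A request is either an \emph{update}, which modifies the instance, or a \emph{query}, which does not. The algorithm has update time $U(n)\ge1$ and query time $Q(n)\ge1$ if a run with $a$ updates and $b$ queries takes time $O(aU(n)+bQ(n))$ after preprocessing. Thus amortized bounds are allowed. The algorithm may be randomized, provided all its answers are correct with probability at least $2/3$. We write $\circ$ for concatenation.

\begin{definition}[Bounded Delay Predictions]
A sequence $\hat\rho$ is a {\bf $d$-delayed} prediction for $\rho$ if $\rho$ can be obtained by reordering $\hat\rho$ so that no request moves by more than $d$ positions. An algorithm with $d$-delayed predictions receives $\hat\rho$ together with $D_0$. Its guarantees must hold whenever $\hat\rho$ is $d$-delayed for the true sequence.
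\end{definition}

\subsection{The Online Matrix Vector Problem}

Fix a constant $\gamma>0$ and let $n_1=\lfloor n_2^\gamma\rfloor$. In the {\bf $\gamma$-OuMv} problem, an $n_1\times n_2$ Boolean matrix $M$ is preprocessed in polynomial time, and $n_3$ \emph{rounds} follow. In round $k$ a pair $(\vec u_k,\vec v_k)$ arrives, and the Boolean product $\vec u_k^\top M\vec v_k$ is due before the next round. The \emph{OuMv conjecture} says that for $n_1=n_2=n_3=N$ and constant $\varepsilon>0$, this cannot be done in total time $O(N^{3-\varepsilon})$ with error probability at most $1/3$. It is implied by the OMv conjecture~\cite{HKNS15}.

We write $f=\tto{n_1n_2n_3}$ if $f=O\big(n_1n_2n_3\,(n_1^{-\varepsilon}+n_2^{-\varepsilon}+n_3^{-\varepsilon})\big)$ for some constant $\varepsilon>0$. The only earlier result we need is the rectangular form of the conjecture.

\begin{theorem}[\cite{HKNS15}]\label{thm:oumv}
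Under the OuMv conjecture, $\gamma$-OuMv cannot be solved with polynomial preprocessing time, total time $\tto{n_1n_2n_3}$, and error probability at most $1/3$.
\end{theorem}

This remains true when $n_3$ is restricted to $\lfloor n_2^\beta\rfloor$, for any constant $\beta>0$.\footnote{Given a square instance of size $N$, put $n_2=\lfloor N^{1/\max(1,\beta,\gamma)}\rfloor$. Cut the matrix into $n_1\times n_2$ tiles and the rounds into batches of $n_3$, padding with zeros. This gives $O(N^3/(n_1n_2n_3))$ subinstances, all of which can be preprocessed in advance. Solve each $O(\log N)$ times, take majorities, and take the OR over the tiles. Time $\tto{n_1n_2n_3}$ per subinstance gives total time $N^{3-\Omega(1)}$.} We may therefore take $n_3$ polynomially related to $n_2$, so that a prediction for all rounds can be written down during preprocessing.

\section{Lower Bounds for Locally Reducible Problems}\label{sec:main}

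\subsection{Definitions and Main Theorem}

The following two notions are from~\cite[Section~6.1]{HSSY24}.

\begin{definition}[Cyclic Update]\label{def:cyclic}
An update $x$ has {\bf cyclic order} $\ord(x)$ if, in every request sequence, adding or deleting $\ord(x)$ copies of $x$ within a range of positions preserves the answers to all queries outside that range. It is {\bf cyclic} if $1\le\ord(x)=O(1)$.
\end{definition}

\begin{definition}[Locally Reducible]\label{def:lr}
Let $u$, $q$ and $n$ be functions of $n_1,n_2$. A fully dynamic problem $\problem$ is {\bf $(u,q)$-locally reducible from $\gamma$-OuMv} if there is a sequence $B=B(n_1,n_2)$ of $u$ cyclic updates and $q$ queries, and an online reduction that does the following for every $\gamma$-OuMv instance.
\begin{enumerate}
\item From $M$ it builds an instance $D_0$ of $\problem$ of size $n$.
\item In round $k$ it outputs a block $B_k'$, which is a reordering of a subsequence of $B$.
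\item It computes $\vec u_k^\top M\vec v_k$ in time $O(q)$ from the answers to the queries of $B_1'\circ\dots\circ B_k'$, applied to $D_0$.
\end{enumerate}
\end{definition}

We use the same efficiency conventions as the proof in~\cite{HSSY24} (see Part~3 and Lemma~6.7 there). The reduction builds $B$ and $D_0$ in polynomial time, and it produces each block in time $O(u+q)$ after reading the vectors. We represent a block by the list of positions of $B$ that it uses; looking these up would cost an immaterial logarithmic factor. The definition in~\cite{HSSY24} additionally assumes the lower bound without predictions, which we do not need. Let $C=O(1)$ be the largest cyclic order of an update in $B$.

\begin{theorem}\label{thm:main}
Assume the OuMv conjecture, and let $\problem$ be a fully dynamic problem that is $(u,q)$-locally reducible from $\gamma$-OuMv. Then no algorithm for $\problem$ with $(u+q)$-delayed predictions has update time $U(n)$ and query time $Q(n)$ such that
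\begin{equation}\label{eq:fast}
n_3\big(u\,U(n)+q\,Q(n)\big)=\tto{n_1n_2n_3}.
\end{equation}
\end{theorem}

A $(u+q)$-delayed prediction is also $d$-delayed for every $d\ge u+q$, so the conclusion holds for all such $d$. The case $d=(1+C)(u+q)$ is~\cite[Theorem~6.2]{HSSY24}.

\begin{proof}
Suppose $\alg$ is such an algorithm. We use it to solve $\gamma$-OuMv.

\paragraph{Construction.}
Let the sequence $R$ consist of $\ord(x)-1$ copies of $x$ for each occurrence of an update $x$ in $B$. Given $M$, start $\alg$ on $D_0$ with the prediction $(B\circ R)^{n_3}$.

In round $k$, let $F_k$ be the block that the reduction outputs when $(\vec u_k,\vec v_k)$ is the \emph{first} pair it sees. Let $L_k$ list the requests of $B$ that $F_k$ leaves unused. Send $F_k\circ L_k\circ R$ to $\alg$. The two sequences line up as follows:
\[
\begin{array}{r|cc|cc|c|cc|}
\text{predicted} & B & R & B & R & \cdots & B & R\\
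\text{true} & F_1\circ L_1 & R & F_2\circ L_2 & R & \cdots & F_{n_3}\circ L_{n_3} & R
\end{array}
\]

\paragraph{Delay.}
Each $F_k\circ L_k$ is a reordering of the copy of $B$ above it, and each $R$ is exactly where it was predicted. So every request moves by fewer than $|B|=u+q$ positions, and the guarantees of $\alg$ apply.

\paragraph{Correctness.}
By the choice of $R$, every round contains each update $x$ a multiple of $\ord(x)$ times. By Definition~\ref{def:cyclic}, we can delete all updates that precede $F_k$, removing $\ord(x)$ copies of some $x$ at a time, without changing any answer in $F_k$. Only queries then remain before $F_k$. Hence the queries of $F_k$ have the same answers as when $F_k$ is applied directly to $D_0$. From these answers the reduction computes $\vec u_k^\top M\vec v_k$, as it would in its first round.

\paragraph{Running time.}
Preprocessing is polynomial. Reading a pair, forming its requests and decoding the result takes time $O(n_1+n_2+Cu+q)$. This includes returning the reduction to its state before round one, by restoring the memory cells it overwrote. The algorithm $\alg$ is never reset: it makes one run with at most $Cun_3$ updates and $qn_3$ queries. As $C=O(1)$, the total time is
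\[
O\Big(n_3\big(n_1+n_2+u\,U(n)+q\,Q(n)\big)\Big),
\]
which is $\tto{n_1n_2n_3}$ by~\eqref{eq:fast}. We err only if $\alg$ errs. This contradicts Theorem~\ref{thm:oumv}.
\end{proof}

\begin{remark}[Inverse Operations]
It is noted in~\cite[Remark~6.1]{HSSY24} that inverse operations can replace cyclic ones. Our proof covers this variant too, within the original delay bound. Suppose only that each update $x$ of $B$ has an \emph{undo sequence} $\bar x$ of at most $C-1$ updates such that $x\circ\bar x$ has no effect. This includes inverse operations ($C=2$). It also includes the weaker form of Definition~\ref{def:cyclic} in which only consecutive copies cancel.

Let $R$ concatenate the undo sequences of all updates of $B$. In round $k$, send $F_k$, then $\bar x$ for each update $x$ of $F_k$ from last to first, then $y\circ\bar y$ for each update $y$ of $L_k$, and finally the queries of $L_k$. (An unused insertion and the matching deletion go in whichever order is legal.) The round restores $D_0$ and is a reordering of $B\circ R$. Its delay is therefore less than $Cu+q\le(1+C)(u+q)$, and the running time is as before.
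\end{remark}

For completeness we recall the partially dynamic case. There, local reducibility means that there are fixed blocks $B_1,\dots,B_{n_3}$, each with $u$ updates and $q$ queries, and a reduction as in Definition~\ref{def:lr} whose block $B_k'$ is a reordering of all of $B_k$. The updates need not be cyclic. The statement and proof below are those of~\cite[Theorem~6.8]{HSSY24}.

\begin{theorem}
The conclusion of Theorem~\ref{thm:main} also holds for partially dynamic problems that are $(u,q)$-locally reducible from $\gamma$-OuMv.
\end{theorem}

\begin{proof}
Predict $B_1\circ\dots\circ B_{n_3}$ and run the reduction unchanged. Each request stays inside its own block, so the prediction is $(u+q)$-delayed. An algorithm satisfying~\eqref{eq:fast} would then contradict Theorem~\ref{thm:oumv}.
\end{proof}

\subsection{Example: Counting Triangles at a Vertex}

In this problem an update flips an edge, and a query asks how many triangles contain a fixed vertex $s$. We use the reduction of~\cite{HKNS15} for an $N\times N$ matrix $M$. The graph $D_0$ has vertices $a_1,\dots,a_N,b_1,\dots,b_N,s$, with an edge $\{a_i,b_j\}$ whenever $M[i][j]=1$ and no edges at $s$. The block $B$ flips all $2N$ possible edges at $s$ and asks one query, so $R$ flips the same $2N$ edges again. Round $k$ reads as follows.
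\begin{itemize}
\item[$F_k$:] Flip $\{s,a_i\}$ whenever $\vec u_k[i]=1$ and $\{s,b_j\}$ whenever $\vec v_k[j]=1$, then ask the query. The count is positive exactly when $\vec u_k^\top M\vec v_k=1$.
\item[$L_k$:] Flip the remaining edges at $s$. Now $s$ is adjacent to all other vertices.
\item[$R$:] Flip all edges at $s$. The graph is $D_0$ again.
\end{itemize}
No request is more than $2N$ steps from its predicted position. Under the OuMv conjecture, predictions with delay $2N$ therefore do not allow update time $O(N^{1-\varepsilon})$ together with query time $O(N^{2-\varepsilon})$, for any constant $\varepsilon>0$. The general theorem of~\cite{HSSY24} gives this conclusion for delay $3(2N+1)$.

\end{document}
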